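# One radius is not enough: irregularities of distribution for finitely many dilations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montgomery proved that any $N$ points in the two-dimensional torus have discrepancy $\gg N^{1/4}$ for some disc of radius $1/4$ or $1/2$. It has remained open whether one radius suffices. We show that it never does. For each radius and all large $N$, there are $N$ points whose discrepancy is $O(N^{1/4}(\log N)^{-c})$ for every disc of that radius. We prove the analogous result in every dimension and, in mean square, for every smooth convex body of positive curvature. We determine exactly which finite sets of dilations force the classical lower bound. We also prove polynomial lower bounds for a single radius, of order $N^{1/6}$ in the plane.

## 1. Introduction

Throughout,
$$d\ge2,\qquad \alpha=\frac12-\frac1{2d},\qquad \theta=\frac{d-1}4 .$$
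Let $\Omega\subset\mathbb R^d$ be a convex body with $C^\infty$ boundary of positive Gaussian curvature, containing $0$ in its interior. For a multiset $P$ of $N$ points in $[0,1)^d$, put
$$D(P,A)=\#\big((P+\mathbb Z^d)\cap A\big)-N|A|.$$
For a nonempty finite set $\mathcal R\subset(0,\infty)$ and $p\in\{2,\infty\}$, define
$$\Delta_p(N)=\inf_{\#P=N}\ \max_{r\in\mathcal R}\ \|D(P,x+r\Omega)\|_{L^p(\mathbb T^d,\,dx)} .$$
For $p=\infty$ we take the supremum over all $x$. Implied constants depend only on $d$, $\Omega$ and $\mathcal R$.

### Previous results

For balls, the theorem of Schmidt, Beck and Montgomery [Sc, Be1, Mo] says that the $L^2$ discrepancy is $\gg N^\alpha$ if one also averages over an interval of radii. Brandolini, Colzani and Travaglini [BCT] extended this to smooth convex bodies of finite type. The upper bound $O(N^\alpha)$ for balls goes back to Kendall [Ke] in $L^2$, and follows from a theorem of Matoušek [Ma] in $L^\infty$.

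In the plane, Montgomery [Mo, Ch. 6] showed that the two radii $1/4$ and $1/2$ already give the lower bound. The *single radius problem* asks whether one radius does. It is recorded as open in [BMS, §1.2], and in [BCT, §1] for all $d\not\equiv1\pmod 4$.

For $d\equiv1\pmod4$, Parnovski and Sobolev [PaS] showed that lattices gain a power of a logarithm in $L^2$ along a subsequence. For dilates of the integer lattice, such a gain occurs only in these dimensions and only for symmetric bodies [BCGT]. On the sphere $S^d$ with $d\not\equiv 1\pmod 4$, suitable single radii do suffice [BMS, BGGM]. Beck [Be2] treated the different problem of fixed-radius discs intersected with the unit square.

### New results

Call $\Omega$ *tame* if its translates cut out $O(m^d)$ different subsets from any $m$ points. Balls are tame, as are all semialgebraic bodies, by the standard bound on sign patterns of polynomials. Every planar $\Omega$ is tame, because the boundaries of two distinct translates meet in at most two points.

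**Theorem 1.** *If $\mathcal R=\{r\}$, then for all $N\ge2$,*
$$\Delta_2(N)\ll N^\alpha(\log N)^{-\alpha/(80d)} .$$
*If $\Omega$ is tame, the same bound holds for $\Delta_\infty(N)$.*

This answers the single radius problem negatively, for every radius and every dimension. For general $\mathcal R$, consider the following condition.

> **(R)** There are integers $(a_r)_{r\in\mathcal R}$ with $\sum a_r r=0$ and $(d-1)\sum a_r\not\equiv0\pmod4$.

**Theorem 2.** *If (R) holds, then $\Delta_2(N)\asymp N^\alpha$. If (R) fails, then $\Delta_2(N)=o(N^\alpha)$ as $N\to\infty$. If $\Omega$ is tame, the same statements hold for $\Delta_\infty(N)$.*

The sufficiency of (R) is essentially Montgomery's argument; the necessity is new. For example, two planar radii suffice exactly when their ratio is a reduced fraction $a/b$ with $a\not\equiv b\pmod4$. Thus $\{r,2r\}$ suffices, while $\{r,5r\}$ and $\{r,\sqrt2\,r\}$ do not.

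**Theorem 3.** *Let $\Omega$ be the unit ball and $\mathcal R=\{r\}$.*

*(a) If $d\not\equiv1\pmod 8$, then $\Delta_2(N)\gg N^{\frac12-\frac1{d+1}}$. If $d\equiv1\pmod8$, then $\Delta_2(N)\gg N^{\frac12-\frac1{d-1}}$.*

*(b) If $d\equiv1\pmod4$, then $\Delta_\infty(N)\ll N^{\alpha(1-d^{-3})}$.*

I know of no earlier polynomial lower bound for a single radius on the torus. Part (b) replaces the logarithmic gain of [PaS] by a power, in the supremum norm and for all $N$. For discs of any one radius, we obtain
$$N^{1/6}\ll\Delta_2(N)\le\Delta_\infty(N)\ll N^{1/4}(\log N)^{-1/640}.$$
We do not determine the exact order between these bounds.

### The idea

We start from the principle used by Pensky and Sapatinas [PeS] in functional deconvolution. To decide whether finitely many kernels $g(u_l,\cdot)$ can replace a continuous family, they compare the aggregated Fourier masses
$$\frac1M\sum_{l=1}^M|g_m(u_l)|^2\qquad\text{and}\qquad\int|g_m(u)|^2\,du .$$
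For boxcar kernels, this comparison is a Diophantine question about the widths.

Our kernels are the higher-dimensional boxcars $1_{r\Omega}$. With $\widehat P(m)=\sum_{y\in P}e^{-2\pi i m\cdot y}$, Parseval's identity gives
$$\sum_{r\in\mathcal R}\|D(P,x+r\Omega)\|_2^2=\sum_{m\ne0}\tau(m)|\widehat P(m)|^2,\qquad \tau(m)=\sum_{r\in\mathcal R}|\widehat{1_{r\Omega}}(m)|^2. \tag{1}$$
The continuous analogue of $\tau(m)$ has order $|m|^{-d-1}$. Our proofs show that (R) holds exactly when $\tau(m)$ has this order for all large $m$. Theorem 2 therefore says that the Pensky–Sapatinas comparison also decides the discrepancy problem.

In deconvolution, a hard signal can simply be placed on frequencies where $\tau$ is small. Here the signal must be a sum of unit point masses. We first construct a Riesz product whose nonzero frequencies all lie where $\tau$ is small. Translates of $r\Omega$ can hardly distinguish this density from Lebesgue measure. Yet it is concentrated on a small part of the torus, so $N$ points can approximate it unusually well.

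## 2. Standard tools

Write $e(y)=e^{2\pi iy}$, and let $\|y\|$ be the distance from a real number $y$ to $\mathbb Z$.

**Fourier asymptotics.** Let $K(\xi)$ be the Gaussian curvature of $\partial\Omega$ at the point with outer normal $\xi/|\xi|$. Let
$$W(\xi)=\max_{x\in\Omega}\xi\cdot x-\min_{x\in\Omega}\xi\cdot x .$$
The function $W$ is homogeneous of degree one and smooth away from $0$. Its Hessian at $\xi$ is positive semidefinite with kernel $\mathbb R\xi$.

For $|\xi|\ge1$ and $t$ in a compact subset of $(0,\infty)$, stationary phase ([He]; see also [BCT, §2]) gives
$$|\xi|^{\frac{d+1}2}|\widehat{1_{t\Omega}}(\xi)|=\frac{t^{\frac{d-1}2}}{2\pi}\Big|K(\xi)^{-\frac12}-K(-\xi)^{-\frac12}e\big(tW(\xi)-\theta\big)\Big|+O(|\xi|^{-1}). \tag{2}$$
The derivative in $t$ is the Fourier transform of a smooth density on $t\,\partial\Omega$, so
$$|\partial_t\widehat{1_{t\Omega}}(\xi)|\ll|\xi|^{-\frac{d-1}2}. \tag{3}$$
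Let $\mathbb B_t$ be the ball of radius $t$ about $0$, and $\sigma_t$ the uniform probability measure on its boundary. The Bessel asymptotics give, with $c_d>0$,
$$\begin{aligned}
|\xi|^{\frac{d+1}2}\,\widehat{1_{\mathbb B_t}}(\xi)&=\pi^{-1}t^{\frac{d-1}2}\sin\pi(2t|\xi|-\theta)+O(|\xi|^{-1}),\\
|\xi|^{\frac{d-1}2}\,\widehat{\sigma_t}(\xi)&=c_d\,t^{-\frac{d-1}2}\cos\pi(2t|\xi|-\theta)+O(|\xi|^{-1}).
\end{aligned}\tag{4}$$

**Van der Corput's test** [Ti, Thm. 5.9]. If $0<\lambda\le|f''|\le A\lambda$ on an interval $I$ of length at least $1$, then
$$\sum_{u\in I\cap\mathbb Z}e(f(u))\ll A|I|\lambda^{1/2}+\lambda^{-1/2}.$$

**Partial colouring** (Lovett–Meka [LM], letting their tolerance tend to zero). Let $v_i\in\mathbb R^m$ be finitely many vectors, and let $\lambda_i\ge0$ satisfy $\sum_i e^{-\lambda_i^2/16}\le m/16$. For every $z_0\in[-1,1]^m$ there is $z\in[-1,1]^m$, with at least $m/2$ coordinates equal to $\pm1$, such that $|\langle z-z_0,v_i\rangle|\le\lambda_i|v_i|$ for all $i$.

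**Set systems.** If $\Omega$ is tame, the family $\mathcal A=\{x+r\Omega:x\in\mathbb R^d,\ r\in\mathcal R\}$ has $O(m^d)$ traces on any $m$ points. This has three consequences.

* Empirical measures of independent samples converge in probability to their law, uniformly on $\mathcal A$ (Vapnik–Chervonenkis [VC]).
* A family of traces on $m$ points, any two of which differ in more than $\delta$ points, has size $O(1+(m/\delta)^d)$ (Haussler's packing lemma [Ma, Lemma 5.14]).
* Any $m$ points have a $\pm1$ colouring whose sum on each member of $\mathcal A\cup\{\mathbb R^d\}$ is $O(m^\alpha)$ (Matoušek [Ma, Thm. 5.3]).

## 3. A concentrated density with small discrepancy

**Proposition 4.** *Suppose that (R) fails. Let $n$ be large and put $\varepsilon=6^{-(d+1)n}$. There is $X_0(n)\ge1/\varepsilon$ such that, for every real $X\ge X_0(n)$, some trigonometric polynomial $F\ge0$ on $\mathbb T^d$ has the following properties.*

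*(i) $\widehat F(0)=1$, $\ \sum_m|\widehat F(m)|=2^n$, and $\int\sqrt F\le e^{-n/10}$.*

*(ii) If $m\neq0$ and $\widehat F(m)\ne0$, then*
$$X/2\le|m|\ll3^nX,\qquad |\widehat{1_{r\Omega}}(m)|\ll\varepsilon|m|^{-\frac{d+1}2}\quad(r\in\mathcal R).$$

*If $\#\mathcal R=1$, one can take $\log X_0(n)\ll30^n$.*

**Proof.** Since (R) fails, the assignment $r\mapsto\theta \bmod 1$ extends to a homomorphism $\chi$ from the additive group generated by $\mathcal R$ to $\mathbb R/\mathbb Z$. Fix a $\mathbb Z$-basis $\rho_1,\dots,\rho_g$ of this group. For real $y$,
$$\max_i\|\rho_iy-\chi(\rho_i)\|\le\varepsilon\quad\Longrightarrow\quad\max_{r\in\mathcal R}\|ry-\theta\|\ll\varepsilon. \tag{5}$$

The odd continuous function $K(\xi)-K(-\xi)$ vanishes somewhere on the unit sphere. After permuting coordinates, we may assume that it vanishes at a vector $(1,y_*)$ with $y_*\in\mathbb R^{d-1}$. Since $e_2$ is not parallel to this vector,
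$$\kappa:=\partial_2^2W(1,y_*)>0 .$$

**Step 1: distinct slopes.** Put
$$L=3^n,\qquad S=(L-1)/2,\qquad T=S!\,L^n,\qquad \eta_j=S!\,L^{j-1}\quad(1\le j\le n).$$
Each integer $k$ with $|k|\le S$ has a unique expansion $k=\sum_{j=1}^n\epsilon_j(k)3^{j-1}$ with digits in $\{-1,0,1\}$. For $1\le k\le S$, let
$$t_k=\frac1k\sum_j\epsilon_j(k)\eta_j .$$
These are integers in $[1,T]$.

They are also distinct. Indeed, $t_k=t_l$ implies
$$\sum_j\big(l\epsilon_j(k)-k\epsilon_j(l)\big)L^{j-1}=0.$$
The coefficients are integers of modulus less than $L$, so they all vanish. Taking $j$ with $\epsilon_j(k)\ne0$ gives $k=l$.

**Step 2: a quantitative independence statement.** Let $H=\lceil(gS/\varepsilon)^4\rceil$. Consider any nonzero integer array $(a_{ik})_{i\le g,\,k\le S}$ with $|a_{ik}|\le H$. The numbers $b_k=\sum_ia_{ik}\rho_i$ are not all zero. Write
$$\Psi(s)=\sum_{k=1}^S\frac{b_k\,k\,t_k^2}{(1+t_ks)^3}=\frac{\Pi(s)}{\prod_k(1+t_ks)^3}.$$
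The poles are distinct, so $\Pi$ is a nonzero polynomial, of degree at most $3S-3$.

Let $B_0\ge4$ be a large constant depending on $\Omega$. There are finitely many arrays, so we can choose an integer $B\ge\max(B_0,H,2ST)$ such that, for each of them,

* $(1+T)^{3S}\sum_k|b_k|kt_k^2\le B$;
* the lowest-order nonzero coefficient of $\Pi$ has modulus at least $1/B$.

If $\mathcal R=\{r\}$, the coefficients of $\Pi$ lie in $r\mathbb Z$. Since $\log H\ll n$ and $\log T\ll nS$, we can then take
$$\log B\ll nS^2. \tag{6}$$

Let $B^{-3}\le s\le2B^{-3}$. The moduli of the coefficients of $\Pi$ sum to at most $B$. Hence
$$|\Pi(s)|\ge s^{3S-3}(B^{-1}-Bs)\ge\tfrac12B^{8-9S}.$$
Also $\prod_k(1+t_ks)^3\le\exp(6STB^{-3})\le2$. Therefore
$$\tfrac14B^{8-9S}\le|\Psi(s)|\le B. \tag{7}$$

Put $Z=B^{10S}$ and define the linearly independent integer vectors
$$v=(Z,\lfloor Zy_*\rfloor),\qquad v'=v+e_2,$$
where the floor is taken coordinatewise. For $x\ge0$ we have $v+xv'=(1+x)(v+\frac x{1+x}e_2)$. By homogeneity,
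$$\frac{d^2}{dx^2}W(v+xv')=\frac{\partial_2^2W\big(v+\frac x{1+x}e_2\big)}{(1+x)^3}=\frac{\kappa+O(1/Z)}{Z(1+x)^3}.$$
So the function
$$\Phi(s)=\sum_kb_k\,k\,W(v+t_ksv')$$
satisfies $Z\Phi''(s)=\kappa\Psi(s)+O(B/Z)$. If $B_0$ is large enough, (7) gives
$$Z^{-2}\le|\Phi''(s)|\le1\qquad(B^{-3}\le s\le2B^{-3}). \tag{8}$$

**Step 3: choosing the frequencies.** Let
$$X_0(n)=C_0Z^5(2H+1)^{2gS},$$
where $C_0$ is a large constant. In the case of one radius, (6) gives $\log X_0(n)\ll nS^3\ll30^n$.

Given $X\ge X_0(n)$, put $Q=\lfloor X/Z\rfloor$. For an integer $u\in(QB^{-3},2QB^{-3}]$, set
$$\xi_j=3^{j-1}Qv+\eta_juv'\in\mathbb Z^d\qquad(1\le j\le n).$$
The nontrivial combinations of the $\xi_j$ with coefficients in $\{-1,0,1\}$ are the vectors $\pm m_k$, where
$$m_k=k(Qv+t_kuv'),\qquad1\le k\le S.$$

For each array in Step 2,
$$\sum_{i,k}a_{ik}\rho_iW(m_k)=Q\,\Phi(u/Q).$$
By (8), van der Corput's test applies with $\lambda=Z^{-2}Q^{-1}$ and $A=Z^2$. The average of $e(Q\Phi(u/Q))$ over $u$ is therefore $O(Z^2Q^{-1/2})$.

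Now average over $u$ the quantity
$$\prod_{i,k}\cos^{2H}\pi\big(\rho_iW(m_k)-\chi(\rho_i)\big). \tag{9}$$
The trigonometric polynomial $\cos^{2H}\pi y$ has degree $H$. Its coefficients are nonnegative and sum to $1$, and its constant term is at least $1/(2H+1)$. So the average of (9) is at least
$$(2H+1)^{-gS}-O(Z^2Q^{-1/2})\ge\tfrac12(2H+1)^{-gS}.$$
If $\|\rho_iW(m_k)-\chi(\rho_i)\|>\varepsilon$ for some $i,k$, then (9) is at most
$$e^{-\pi^2H\varepsilon^2}\le e^{-\pi^2gS\sqrt H}<\tfrac12(2H+1)^{-gS}.$$
Hence, for some $u$, all these distances are at most $\varepsilon$. Fix this $u$. By (5),
$$\|rW(m_k)-\theta\|\ll\varepsilon\qquad(r\in\mathcal R,\ 1\le k\le S).$$

Since $t_ku/Q\le1$, we have $X/2\le|m_k|\ll3^nX$. The direction of $m_k$ is within $O(1/Z)$ of that of $(1,y_*)$. Therefore
$$K(m_k)^{-1/2}-K(-m_k)^{-1/2}=O(1/Z)=O(\varepsilon).$$
By (2), every $\pm m_k$ satisfies the bounds in (ii).

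**Step 4: the Riesz product.** Define
$$F(x)=\prod_{j=1}^n(1+\cos2\pi\xi_j\cdot x).$$
Its nonzero frequencies are the $\pm m_k$, and its mean is $1$. Its Fourier coefficients are nonnegative and sum to $F(0)=2^n$.

It remains to bound $\int\sqrt F$. For uniform $x\in\mathbb T^d$, the variables $U=Qv\cdot x$ and $V=S!\,uv'\cdot x$ are independent and uniform modulo $1$. We have
$$\sqrt{F(x)}=\prod_{j=1}^nf(3^{j-1}U+L^{j-1}V),\qquad f(y)=\sqrt2\,|\cos\pi y|.$$
Fix $U$. The $j$th base-$L$ digit of $V$ confines $L^{j-1}V$ modulo $1$ to an interval of length $1/L$. Bound the $j$th factor by its maximum over that interval. The digits are independent and uniform, and $f$ has Lipschitz constant $\sqrt2\pi$. Thus
$$\int\sqrt F\le\Big(\frac{2\sqrt2}\pi+\frac{\sqrt2\pi}L\Big)^n\le e^{-n/10}$$
for large $n$, because $2\sqrt2/\pi<0.901<e^{-1/10}$. ∎

## 4. From measures to points

In this section $p=2$, or else $p=\infty$ and $\Omega$ is tame. We identify a multiset with its counting measure. For a signed measure $\mu$ on $[0,1)^d$, put
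$$[\mu]_p=\max_{r\in\mathcal R}\|\mu(x+r\Omega)\|_{L^p(\mathbb R^d,\,dx)}.$$
The function $x\mapsto\mu(x+r\Omega)$ is supported in a fixed bounded set. Its periodization therefore has $L^p(\mathbb T^d)$ norm $O([\mu]_p)$.

We use the usual jittered sampling estimate [BC]. If $\mu_i$ are probability measures on subsets of $[0,1)^d$ of diameters $\ell_i$, then there are points $y_i$ with
$$\Big[\sum_i(\delta_{y_i}-\mu_i)\Big]_2^2\ll\sum_i\ell_i. \tag{10}$$
To see this, sample $y_i$ from $\mu_i$ independently. The variance of $1_{x+r\Omega}(y_i)$ is at most $1$, and it vanishes outside a set of $x$ of volume $O(\ell_i)$. Sum the variances and integrate in $x$.

**Lemma 5.** *If $\mu\ge0$ has integer mass $M$, then some $M$-point multiset $P$ satisfies $[P-\mu]_p\ll M^\alpha$.*

**Proof.** Assume $M\ge1$, and first let $p=2$. Choose $J$ with $2^{Jd}\asymp M$. From each dyadic cube of side $2^{-J}$, remove as many submeasures of mass $1$ as possible. Repeat with the cubes of side $2^{-j}$ for $j=J-1,\dots,0$. At these later levels each cube yields fewer than $2^d$ pieces, and no mass remains at the end. The diameters of the pieces sum to
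$$O\Big(M2^{-J}+\sum_{j<J}2^{j(d-1)}\Big)=O(M^{2\alpha}).$$
Now apply (10).

Let $p=\infty$. By uniform convergence, for large $I$ some $2^IM$ points of weight $2^{-I}$ approximate $\mu$ on $\mathcal A$ within $1$. Given $2^iM$ points of weight $2^{-i}$, take Matoušek's colouring and recolour $O((2^iM)^\alpha)$ points to make the two classes equal. Keep one class and double its weights. The error is $O(2^{-i}(2^iM)^\alpha)$. Sum over $i=I,\dots,1$. ∎

Concentrated measures can be approximated better.

**Proposition 6.** *Let $N$ be large, let $1/N\le\gamma\le1/2$, and put $h=1/\lceil N^{1/d}/\gamma\rceil$. Let $\nu$ be a probability measure on $\mathbb T^d$ satisfying the following conditions.*

*(a) Its periodic lift gives no mass to any set $x+t\,\partial\Omega$, and*
$$\sum_{m\ne0}|\widehat\nu(m)||m|^{-\frac{d-1}2}\le1.$$

*(b) Some family of at most $\gamma N$ half-open cubes of the grid of side $h$ carries mass at least $1-\gamma$.*

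*Then*
$$\Delta_p(N)\ll(\gamma N)^\alpha+N\max_{r\in\mathcal R}\sum_{m\ne0}|\widehat\nu(m)\,\widehat{1_{r\Omega}}(m)| .$$

**Proof.** By (a) and (2), the mass that the periodic lift gives to $x+t\Omega$ is continuous in $x$ and has an absolutely convergent Fourier series. So the second term bounds the discrepancy of $N\nu$ itself. View $\mu=N\nu$ as a measure on $[0,1)^d$. It suffices to find $N$ points with $[P-\mu]_p\ll(\gamma N)^\alpha$. Call the cubes in (b) *cells*.

**The case $p=2$.** Remove $\lfloor\mu(C)\rfloor$ unit masses from each cell $C$. By (10), they can be replaced by points with error $O(\sqrt{Nh})=O(\gamma^{1/2}N^\alpha)$. The remaining measure has integer mass at most $2\gamma N$. Apply Lemma 5 to it.

**The case $p=\infty$.** Say that a set *cuts* a cell if the cell meets both the set and its complement. All cells cut by $x+r\Omega$ lie in a shell
$$x+\big((r+C_1h)\Omega\setminus(r-C_1h)\Omega\big).$$
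By (3) and (a), this shell has $\mu$-mass $O(Nh)$. So the cells cut by any member of $\mathcal A$ have total mass at most
$$\Lambda=C_2\gamma N^{2\alpha},$$
where $C_2\ge1$ is a constant.

We maintain an approximation $wY+\zeta$ to $\mu$, of total mass $N$. Here $\zeta\geq 0$ is a remainder, and $Y$ is a multiset lying in the cells with
$$w\,\#(Y\cap C)\le\mu(C)\quad\text{for every cell }C. \tag{11}$$

To start, take $w=2^{-I}$. In each cell $C$, sample $\lfloor\mu(C)/w\rfloor$ points from the normalized restriction of $\mu$. Let $\zeta$ consist of the unused multiple of $\mu|_C$ in each cell, together with the part of $\mu$ outside the cells. Then $\zeta$ has mass at most $2\gamma N$. For large $I$, some outcome has $[wY+\zeta-\mu]_\infty\le1$.

*Doubling the weight.* Suppose $w\le1/2$. Pair the points of $Y$ within each cell, and move the unpaired points, with their weights, into $\zeta$. Denote the pairs by $(y_i,y_i')$. For $A\in\mathcal A$, let
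$$V_A=\big(1_A(y_i)-1_A(y_i')\big)_i .$$
Giving the $i$th pair the weights $w(1+z_i)$ and $w(1-z_i)$ changes the mass of $A$ by $w\langle z,V_A\rangle$. By (11) and the definition of $V_A$,
$$|V_A|^2\le\Lambda/w,\qquad|V_A-V_{A'}|^2\le2\,\#\big(Y\cap(A\triangle A')\big).$$

We use chaining, as in [Ma]. Put $\delta_j=2^{-j}\Lambda/w$. Let $\mathcal N_j$ be a maximal family of traces on $Y$, any two of which differ in more than $\delta_j$ points. Stop at the first $j\ge0$ with $\delta_j<1$; that family contains every trace. Since $\#Y\le N/w$, the packing lemma gives
$$\#\mathcal N_j\ll2^{jd}\gamma^{-d}N.$$
Link each member of $\mathcal N_j$ to a nearest member of $\mathcal N_{j-1}$. This writes every $V_A$ as $\sum_j U_j$, where $U_j$ belongs to a fixed family of at most $\#\mathcal N_j$ vectors, each of length at most $2\sqrt{\delta_j}$.

Give the vectors of level $j$ the parameter $\lambda_j=C_3\sqrt{j+\log(1/\gamma)}$. For large $C_3$,
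$$\sum_j\#\mathcal N_j\,e^{-\lambda_j^2/16}\le\gamma N/16.$$
Start from $z=0$. While more than $\gamma N$ coordinates of $z$ lie in $(-1,1)$, apply the partial colouring theorem to those coordinates. Each round at least halves their number, so there are at most $\log_2(1/(w\gamma))$ rounds. Each round changes every $\langle z,V_A\rangle$ by at most
$$\sum_j2\lambda_j\sqrt{\delta_j}\ll\sqrt{(\Lambda/w)\log(1/\gamma)}.$$

Move the pairs with $|z_i|<1$, with their new weights, into $\zeta$. Every other pair has become one point of weight $2w$, so (11) persists with $2w$ in place of $w$. During the whole doubling step, the mass of $\zeta$ grows by at most $3w\gamma N$. The error grows by
$$O\Big(\sqrt{w\Lambda\log(1/\gamma)}\,\log\frac1{w\gamma}\Big).$$

*Conclusion.* Perform this step for $w=2^{-I},\dots,1/2$. The total error is
$$O\big(1+\sqrt\Lambda\,\log^{3/2}(1/\gamma)\big)=O\big((\gamma N)^\alpha\big),$$
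since $\alpha<1/2$. Now $w=1$, so $\zeta$ has integer mass, and this mass is at most $5\gamma N$. Apply Lemma 5 to $\zeta$. ∎

## 5. The upper bounds

**Theorem 1 and the upper bounds in Theorem 2.** Lemma 5, applied to $N$ times Lebesgue measure, always gives $\Delta_p(N)\ll N^\alpha$.

Suppose that (R) fails, as it does when $\#\mathcal R=1$. Let $n$ be large, and suppose that
$$X:=6^{-n}N^{1/d}\ge X_0(n). \tag{12}$$
Take $F$ from Proposition 4. We apply Proposition 6 with $\nu=F\,dx$ and $\gamma=e^{-n/(20d)}$.

Condition (a) holds because $X\ge1/\varepsilon$, which gives $2^n(X/2)^{-(d-1)/2}\le1$.

For (b), note that $|\nabla F|\ll6^nX=N^{1/d}$. Thus $F$ varies by $O(\gamma)$ on each grid cube. Select the cubes that meet $\{F>\gamma^{-2d}\}$. On these cubes $F\ge\frac12\gamma^{-2d}$, so for large $n$ their number is at most
$$2\gamma^{2d}h^{-d}\le2^{d+1}\gamma^dN\le\gamma N.$$
The other cubes have total mass at most
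$$\gamma^{-d}\int\sqrt F\le e^{-n/20}\le\gamma.$$

The Fourier term in Proposition 6 is
$$\ll N\,2^n\varepsilon X^{-\frac{d+1}2}=2^n6^{-\frac{(d+1)n}2}N^\alpha\le3^{-n}N^\alpha .$$
Consequently, whenever (12) holds,
$$\Delta_p(N)\ll e^{-\alpha n/(20d)}N^\alpha,$$
with a constant independent of $n$.

For fixed $n$, (12) holds for all large $N$. This proves $\Delta_p(N)=o(N^\alpha)$.

If $\#\mathcal R=1$, take $n=\lfloor\frac14\log\log N\rfloor$. Then $\log X_0(n)\ll30^n\le(\log N)^{0.86}$, so (12) holds for large $N$. This proves Theorem 1. ∎

**Theorem 3(b).** Here $d\ge5$ and $\theta\in\mathbb Z$. Put
$$\gamma=N^{-1/d^3},\qquad M=c\,\gamma^dN^{1/d},\qquad \ell=\lfloor2rM\rfloor,$$
where $c>0$ is a small constant. By the four-square theorem, some $\xi\in\mathbb Z^d$ has $|\xi|^2=\lfloor(\ell/2r)^2\rfloor$. Then $|\xi|\asymp M$ and $2r|\xi|=\ell+O(1/M)$.

Let $\nu$ be the Haar probability measure of the subgroup $\{x\in\mathbb T^d:\xi\cdot x\in\mathbb Z\}$. Its Fourier transform is the indicator of $\mathbb Z\xi$. Its lift is carried by hyperplanes and gives no mass to spheres. Since $(d-1)/2\ge2$, condition (a) holds for large $N$.

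The grid cubes meeting the subgroup lie in $\{x:\|\xi\cdot x\|\le\sqrt d\,|\xi|h\}$. Their number is therefore $O(Mh^{1-d})=O(c\gamma N)$. So (b) holds if $c$ is small.

By (4), $|\widehat{1_{\mathbb B_r}}(k\xi)|\ll(kM)^{-(d+1)/2}\,k/M$ for $k\ge1$. The Fourier term in Proposition 6 is thus
$$\ll NM^{-\frac{d+3}2}\asymp N^\alpha\gamma^{d(d-3)/2}\le\gamma N^\alpha.$$
Hence $\Delta_\infty(N)\ll(\gamma N)^\alpha=N^{\alpha(1-d^{-3})}$. ∎

**Remark.** The points can be taken distinct. For $p=2$ this follows from continuity. For $p=\infty$, let $D$ be the supremum discrepancy. A sufficiently small shift of $x+r\Omega$ gains no points, and hence loses at most $2D$. Each boundary point is lost under one of the $2d$ coordinate shifts, so each boundary contains at most $4dD$ points. By compactness, a sufficiently small perturbation of $P$ changes every count by at most $4dD$.

## 6. The lower bounds

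We may assume that $N$ is large, since repeating every point $k$ times multiplies the discrepancy by $k$.

Fix an even Schwartz function $G\ge0$ with $G(0)>0$, such that $0\le\widehat G\le1$ and $\widehat G$ is supported in the unit ball. Put $G_R(x)=R^dG(Rx)$. For an even, compactly supported signed measure $\omega$, Poisson summation gives
$$E(\omega):=\sum_{m\in\mathbb Z^d}\widehat G(m/R)\,\widehat\omega(m)\,|\widehat P(m)|^2=\sum_{y,y'\in P}\sum_{k\in\mathbb Z^d}(G_R*\omega)(y-y'+k).$$
Therefore, for $R\ge1$,
$$E(\delta_0)\ge G(0)NR^d,\qquad E(\omega)\ge0\ \text{ if }\omega\ge0,\qquad E(\sigma_{2r})\ll RN^2. \tag{13}$$
The first bound is the Cassels–Montgomery inequality. The last follows from $(G_R*\sigma_{2r})(x)\ll R(1+|x|)^{-d-1}$.

**The lower bound in Theorem 2.** Under (R),
$$\sum_ra_r\big(rW(m)-\theta\big)=-\theta\sum_ra_r,$$
and this number has distance at least $1/4$ from $\mathbb Z$. So $\max_r\|rW(m)-\theta\|\gg1$. For $a,b>0$ we have $|a-be(y)|\ge2\sqrt{ab}\,|\sin\pi y|$. Hence (2) gives $\tau(m)\gg|m|^{-d-1}$ for all but finitely many $m$. By (1) and (13),
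$$NR^d\ll N^2+R^{d+1}\sum_r\|D(P,x+r\Omega)\|_2^2 .$$
Taking $R$ to be a large constant times $N^{1/d}$ gives $\Delta_2(N)\gg N^\alpha$. ∎

**Theorem 3(a).** We compensate for the zeros of $\widehat{1_{\mathbb B_r}}$ by using a measure whose Fourier transform is negative near them. This is in the spirit of Delsarte's linear programming method. Put
$$s(m)=|m|^{\frac{d+1}2}|\widehat{1_{\mathbb B_r}}(m)|.$$

*Claim.* There are constants $c,C,m_0>0$ such that, for each large $R$, some radial measure $\omega$ of total variation $O(1)$ satisfies
$$|m|^{\frac{d-1}2}\,\widehat\omega(m)\le-c\,(|m|/R)^{\frac{d-1}2}+Cs(m)\qquad(m_0\le|m|\le R). \tag{14}$$
We can take $\omega\ge0$ if $d\not\equiv1\pmod8$, and $\omega=-\sigma_{2r}$ otherwise.

To prove the claim, write $2r|m|=\ell+\theta+\delta$ with $\ell\in\mathbb Z$ and $|\delta|\le1/2$. By (4), $|\delta|\ll s(m)+|m|^{-1}$. For $j\in\{1,2\}$,
$$2(2jr)|m|-\theta\equiv(2j-1)\theta+2j\delta\pmod2 .$$

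*If $d$ is even or $d\equiv5\pmod8$,* choose $j$ with $\cos\pi(2j-1)\theta<0$ and put $\omega=\sigma_{2jr}$. By (4), the left side of (14) is $-c_1+O(s(m)+|m|^{-1})$ with $c_1>0$. This gives (14) for large $m_0$.

*If $d\equiv1\pmod8$,* then $\cos\pi\theta=1$, and the same computation applies to $\omega=-\sigma_{2r}$.

*If $d\equiv3\pmod4$,* choose $j$ with $(2j-1)\theta\equiv-\frac12\pmod2$, and put $t=2jr-\frac1{4R}$. Then
$$\cos\pi(2t|m|-\theta)=-\sin\frac{\pi|m|}{2R}+O(|\delta|).$$
So for $m_0\le|m|\le R$, with $m_0$ large, (4) gives
$$|m|^{\frac{d-1}2}\widehat{\sigma_t}(m)\le-c_1\frac{|m|}R+C_1s(m)+\frac{C_1}{|m|},\qquad
|m|^{\frac{d-1}2}\widehat{1_{\mathbb B_{2jr}}}(m)\le-\frac{c_2}{|m|}+C_2s(m).$$
Take $\omega=\sigma_t+(C_1/c_2)1_{\mathbb B_{2jr}}\,dx$. The terms in $1/|m|$ cancel, and (14) follows because $(d-1)/2\ge1$. This proves the claim.

Multiply (14) by $(R/|m|)^{(d-1)/2}$ and apply the inequality $Cx\le c/2+C'x^2$. For $m_0\le|m|\le R$, we obtain
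$$\frac c2+R^{\frac{d-1}2}\widehat\omega(m)\le C'\Big(\frac R{|m|}\Big)^{d-1}s(m)^2\le C'R^{d+1}|\widehat{1_{\mathbb B_r}}(m)|^2 .$$
Multiply by $\widehat G(m/R)|\widehat P(m)|^2$ and sum, estimating the terms with $|m|<m_0$ trivially. Writing $D=\|D(P,x+\mathbb B_r)\|_2$, we get
$$\frac c2E(\delta_0)+R^{\frac{d-1}2}E(\omega)\le C'R^{d+1}D^2+O\big(R^{\frac{d-1}2}N^2\big).$$
By (13),
$$NR^d\ll R^{d+1}D^2+R^bN^2,$$
where $b=(d-1)/2$ if $d\not\equiv1\pmod8$, and $b=(d+1)/2$ otherwise. Take $R$ to be a large constant times $N^{1/(d-b)}$. Then $D^2\gg N/R$, which is the stated bound in both cases. ∎
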